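\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{How Fast Can the Largest Eigenvalues of a\\ Random Symmetric Tensor be Found?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article shows that the large real eigenvalues of a Gaussian symmetric tensor can be computed without visiting the other real eigenvalues or the complex ones. For every fixed order $p\geq 3$ and every $\eps>0$ we give an algorithm that, with high probability, finds all local maxima of a Kostlan polynomial on the sphere in time $N^{1+\eps}$, where $N$ is their number. The best rank-one approximation, that is, the exact ground state of the spherical $p$-spin glass, is found faster than this by an exponential factor. For an $n\times n\times n$ tensor, which has $2^n-1$ complex eigenvalues, it takes $O(1.0128^n)$ operations. We also prove that real eigenvectors can be followed along a random flag of subspaces, which is the fact behind the algorithm.
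\end{abstract}

\section{Introduction}
The question in the title is a sequel to the one in \cite{breiding}, where Breiding determines how many eigenvalues of a random symmetric tensor are real on the average. That problem came from Draisma and Horobe\c{t} \cite{DH}. The best rank-one approximation of a tensor is one of its real eigenpairs, and so their number is meant to measure how hard it is to find. For the same reason the logarithm of this number is called the \emph{complexity} in the theory of spin glasses \cite{ABC}. However, a count is not an algorithm. In this article we turn the counts into running times.

Throughout, the order $p\geq 3$ is fixed and $n\to\infty$. We view $A\in S^p(\R^n)$ as a symmetric multilinear form, and write $Ax^p:=A(x,\ldots,x)$ and $Ax^{p-1}:=A(x,\ldots,x,\cdot)\in\R^n$. As in \cite{breiding}, $A$ is called \emph{Gaussian symmetric} if its density is proportional to $e^{-\Vert A\Vert_F^2/2}$. Then $Ax^p$ is a Kostlan polynomial or, up to scaling, the Hamiltonian of the spherical pure $p$-spin glass. \emph{With high probability} means with probability tending to~$1$.

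A unit vector $x\in\R^n$ is an \emph{eigenvector} with \emph{eigenvalue} $\lambda$ if $Ax^{p-1}=\lambda x$. Eigenvectors are the critical points of $Ax^p$ on the sphere, and $\lambda=Ax^p$. If $x$ maximizes $|Ax^p|$, then $\lambda x^{\otimes p}$ is a best rank-one approximation of $A$, and $|\lambda|$ is the spectral norm $\Vert A\Vert$. For a unit vector $z$ and $v\perp z$ we put $z_v:=(z+v)/\Vert z+v\Vert$.

\begin{dfn}
Let $z$ be a unit vector. For $v\in z^\perp$ and $x=z_v$ let $R_z(v)$ be the orthogonal projection of $Ax^{p-1}-(Ax^p)x$ onto $z^\perp$. We call $z$ an \emph{approximate eigenvector} if the Newton iterates $0=v_0,v_1,\ldots$ of $R_z$ satisfy $\Vert v_i-v_*\Vert\leq 2^{-2^i}$ for a zero $v_*$ of $R_z$. In this case $z_{v_*}$ is an eigenvector, which we call \emph{associated} to $z$.
\end{dfn}

By Cartwright and Sturmfels \cite{CS}, a generic symmetric tensor has $D(n,p)=\sum_{i=0}^{n-1}(p-1)^i$ classes of complex eigenpairs. To describe the real ones, put $E_\infty:=2\sqrt{(p-1)/p}$, let $\mu$ be the semicircle law on $[-E_\infty,E_\infty]$, and define
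\begin{equation}\label{Theta}
\Omega(t):=\int\log|t-s|\d\mu(s),\qquad \Theta(t):=\frac{1+\log p-t^2}{2}+\Omega(t).
\end{equation}
The function $\Theta$ is even, continuous, and decreasing on $[0,\infty)$. It satisfies
\[\Theta(0)=\tfrac12\log(p-1),\qquad \Theta(E_\infty)=\tfrac12\log(p-1)-\tfrac{p-2}{p}>0,\]
and we denote its positive zero by $E_0$. Auffinger, Ben Arous and \v{C}ern\'y \cite[Theorem 2.8]{ABC} prove that, for $u\geq0$, the expected number of eigenvectors with $\lambda\geq u\sqrt n$ is $e^{\Theta(u)n+o(n)}$. This is also the typical number if $E_\infty<u<E_0$ \cite[Corollary 2]{subag}, and for all $0\leq u<E_0$ if $p\geq 32$ \cite{SZ}. The largest eigenvalue is $(E_0+o(1))\sqrt n$ with high probability \cite{ABC,subag}.

Much less is known about finding these eigenvalues. Computing the spectral norm is NP-hard in the worst case \cite{HL}. Homotopy methods \cite{CHZ} compute all $D(n,p)$ complex eigenpairs and discard the nonreal ones. Semidefinite relaxations \cite{CDN} and Newton's method with random restarts \cite{JWN} work over the reals, but we know of no bound on their cost in terms of the number of real solutions. Searching a net approximates $\Vert A\Vert$ within a factor $1-\eps$ at cost $(C/\sqrt\eps)^n$. For Gaussian tensors, Subag's Hessian ascent \cite{subag2} reaches the value $(E_\infty-\eps)\sqrt n$ in polynomial time. Algorithms that depend on $A$ in a Lipschitz way cannot pass $E_\infty$ (see \cite{HS1} for even $p$), and finding the stable local maxima beyond this level is expected to take exponential time \cite{HS2}. So the question is which exponent can be achieved.

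For $u\geq E_\infty$ define
\begin{equation}\label{alpha}
\alpha(u):=\left(w\Big(\frac{p-1-w}{p-2}\Big)^{p-2}\right)^{\frac1{p-1}},\quad\text{where } w:=\Big(\frac{E_\infty}{u+\sqrt{u^2-E_\infty^2}}\Big)^2.
\end{equation}
This function decreases strictly from $\alpha(E_\infty)=1$. Our exponent is the continuous function
\[\gamma(u):=\begin{cases}\Theta(u),&\text{if } 0\leq u\leq E_\infty,\\ \alpha(u)\,\Theta(E_\infty),&\text{if } E_\infty\leq u\leq E_0.\end{cases}\]
We use the real number model of \cite{BCSS}: an \emph{operation} is an arithmetic operation, a comparison, a square root, or drawing a Gaussian or uniform random number. The main result, proved in Section~\ref{sec:main}, is the following.

\begin{thm}[Computing all eigenvalues above a level]\label{main}
Let $p\geq3$, $0\leq u\leq E_0$ and $\eps>0$. There is a randomized algorithm which, on input $A\in S^p(\R^n)$, performs $O(e^{(\gamma(u)+\eps)n})$ operations and returns a list of unit vectors. If $A$ is Gaussian symmetric, then with high probability:
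\begin{enumerate}
\item the entries of the list are approximate eigenvectors, and their associated eigenvectors are pairwise distinct;
\item every eigenvector with eigenvalue $\lambda\geq u\sqrt n$ is associated to an entry of the list.
\end{enumerate}
\end{thm}

For $u\leq E_\infty$ the exponent is that of the expected length of the answer. We single out two consequences.

\begin{cor}[Local maxima]\label{cor1}
Let $\eps>0$ and let $A$ be Gaussian symmetric. With high probability, $Ax^p$ has $e^{\Theta(E_\infty)n+o(n)}$ local maxima on the sphere, and one approximate eigenvector for each of them is found with $O(e^{(\Theta(E_\infty)+\eps)n})$ operations. In particular, this exponent cannot be improved.
\end{cor}

\begin{cor}[Best rank-one approximation]\label{cor2}
Let $\eps>0$ and let $A$ be Gaussian symmetric. With high probability, $O(e^{(\gamma(E_0)+\eps)n})$ operations produce a list that contains an approximate eigenvector for every maximizer of $|Ax^p|$. Hence, for any $b\geq2$, a unit vector $x$ with $|Ax^p|\geq\Vert A\Vert-2^{-b}$ is found with $O(e^{(\gamma(E_0)+\eps)n}\log b)$ operations.
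\end{cor}

Since $\alpha(E_0)<1$, it is fair to say:
\begin{quote}\emph{The best rank-one approximation of a random symmetric tensor can be found in less time than it takes to write down the locally best ones.}\end{quote}
Table~\ref{table} shows the size of the gain.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
\hline
$p$ & complex eigenvalues & real eigenvalues & local maxima & best approximation\\
 & $p-1$ & $e^{\Theta(0)}$ & $e^{\Theta(E_\infty)}$ & $e^{\gamma(E_0)}$\\ \hline
3 & 2 & 1.4143 & 1.0134 & 1.0128\\
4 & 3 & 1.7321 & 1.0506 & 1.0479\\
5 & 4 & 2 & 1.0977 & 1.0924\\
6 & 5 & 2.2361 & 1.1481 & 1.1401\\ \hline
\end{tabular}
\caption{Bases of the exponentials, rounded up. The first two columns are counts, the third is both a count and a running time, and the last is a running time.}\label{table}
\end{table}

\begin{rem}
The algorithm does not certify that its list is complete, and we have made no attempt to obtain practical constants. We do not know whether $\gamma(u)$ is the best exponent for $u>E_\infty$.
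\end{rem}

\subsection{Following eigenvectors along a flag}
Real solutions cannot in general be tracked along a homotopy, because they collide and become complex. Our second theorem says that this does not happen to \emph{near} solutions when the variables are removed one at a time in random directions. Moreover, the normalized eigenvalue can be kept high.

For a subspace $L\subset\R^n$ of dimension $k$, let $A_L\in S^p(L)$ be $k^{-1/2}$ times the restriction of $A$ to $L$. For $x$ in the unit sphere $S(L)$ we define the \emph{level} and the \emph{residual}
\[h_L(x):=A_Lx^p,\qquad r_L(x):=A_Lx^{p-1}-h_L(x)\,x\ \in L.\]
Given $0\leq u\leq E_0$, we define a nondecreasing function $U$ on $(0,1]$ with $U(1)=u$. If $u\leq E_\infty$, then $U:=u$ is constant. If $u>E_\infty$, then $U(t):=E_\infty$ for $t\leq\alpha(u)$, and $U(t)\in[E_\infty,u]$ is given by $\alpha(U(t))=\alpha(u)/t$ for $t\geq\alpha(u)$.

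\begin{thm}[Eigenvectors survive along a random flag]\label{flag}
Let $0\leq u\leq E_0$ and $0<\delta,\xi<1$. With high probability, a Gaussian symmetric tensor $A$ has the following property. Let $x$ be any eigenvector of $A$ with eigenvalue at least $u\sqrt n$, and let $L_1\subset\cdots\subset L_n=\R^n$ be a uniformly random flag. Then, with probability at least $\frac12$ over the flag, there are points $x_k\in S(L_k)$ for $\lceil\delta n\rceil\leq k\leq n$, such that $x_n=x$, consecutive points have distance at most $\xi$, and
\[\Vert r_{L_k}(x_k)\Vert\leq\xi,\qquad h_{L_k}(x_k)\geq U(k/n)-\xi.\]
\end{thm}

The algorithm walks through the flag in the opposite direction. In each $L_k$ it keeps a net of all points with small residual and high level.

\begin{rem}
Adding one variable at a time is the cavity method of statistical physics \cite{MPV}, and it is similar in spirit to regeneration in numerical algebraic geometry \cite{HSW}. Two ideas are taken from Subag \cite{subag2}: to control the spectrum of the Hessian at all points simultaneously, and to move in the span of selected eigenvectors of the Hessian. Montanari and Subag \cite{MS} use these ideas to find one real zero of a random system. Kac--Rice estimates for points with small gradient appear in \cite{HS3}.
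\end{rem}

\subsection{Organization of the article}
Section~\ref{sec:prelim} collects facts about the semicircle law and about the derivatives of a Kostlan polynomial. In Section~\ref{sec:main} we describe the algorithm and deduce Theorem~\ref{main} from Theorem~\ref{flag} and three lemmata. The lemmata are proved in Section~\ref{sec:lemmata}, and Theorem~\ref{flag} is proved in Section~\ref{sec:flag}.

\section{Preliminaries}\label{sec:prelim}
The letters $c,C$ and the symbol $O(\cdot)$ stand for positive constants that depend only on $p$, unless further dependence is indicated. The symbols $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_F$ denote the Euclidean or spectral norm and the Frobenius norm. We drop the index $L$ when the subspace is clear.

\subsection{The semicircle law}
For $t\geq E_\infty$ we have
\[G(t):=\int\frac{\d\mu(s)}{t-s}=\frac{2}{t+\sqrt{t^2-E_\infty^2}},\]
and we put
\[f(t):=\frac{p}{G(t)}-t=\frac{p-2}{2}\,t+\frac p2\sqrt{t^2-E_\infty^2}.\]
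The function $f$ is increasing, and it is H\"older continuous with exponent $\frac12$ on bounded sets.

\begin{lemma}\label{lemU}
If $u>E_\infty$, then $U'(t)=f(U(t))/(2t)$ for $\alpha(u)<t\leq1$. For every $0\leq u\leq E_0$ and $0<t\leq1$ we have $t\,\Theta(U(t))\leq\gamma(u)$.
\end{lemma}
\begin{proof}
With $w$ as in \eqref{alpha} we have $u=\frac{E_\infty}2(w^{1/2}+w^{-1/2})$ and $f(u)=\frac{E_\infty}{2}w^{-1/2}(p-1-w)$. Therefore
\[\frac{2\d u}{f(u)}=\frac{w-1}{w(p-1-w)}\d w=-\d\log\alpha(u).\]
Differentiating $\alpha(U(t))=\alpha(u)/t$ gives the first claim.

The second claim is clear if $u\leq E_\infty$ or if $t\leq\alpha(u)$. For $s\geq E_\infty$ we have $\Theta'(s)=G(s)-s\leq 2/E_\infty-E_\infty<0$ and $f(s)\geq\frac{p-2}2E_\infty$. Hence, for $t>\alpha(u)$,
\[\frac{\d}{\d t}\,t\,\Theta(U)=\Theta(U)+\tfrac12\Theta'(U)f(U)\leq\Theta(E_\infty)-\frac{(p-2)^2}{2p}=\frac{\log(p-1)-(p-2)}{2}<0.\]
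So the maximum is attained at $t=\alpha(u)$.
\end{proof}

\subsection{Derivatives of a Kostlan polynomial}
Let $\dim L=k$, $x\in S(L)$ and $T_x:=L\cap x^\perp$. For $w\in T_x$ we define symmetric operators $K=K(x)$, $Q[w]$ and $M=M(x)$ on $T_x$ by
\[\langle v,Kv'\rangle:=(p-1)A_L(x^{p-2},v,v'),\quad \langle v,Q[w]v'\rangle:=\tbinom{p-1}2A_L(x^{p-3},w,v,v'),\quad M:=h(x)I-K.\]
Suppose $\Vert A_L\Vert=O(1)$, and write $h=h(x)$, $r=r(x)$. For $v\in T_x$ with $\Vert v\Vert\leq1$ the binomial formula gives
\begin{align}
A_L(x+v)^{p-1}-h\cdot(x+v)&=r-Mv+Q[v]v+\big((p-1)\langle r,v\rangle+O(\Vert v\Vert^2)\big)x+O(\Vert v\Vert^3),\label{T1}\\
h(x_v)&=h+p\langle r,v\rangle-\tfrac p2\langle v,Mv\rangle+O(\Vert v\Vert^3),\label{T2}\\
r(x_v)&=r-Mv-\langle r,v\rangle x+O(\Vert v\Vert^2).\label{T3}
\end{align}
In particular, $-pM$ is the Hessian of $h$ on the sphere. The functions $h$ and $r$ are $O(1)$-Lipschitz on $S(L)$. So are $K$ and $Q$ in the spectral norm, if we identify $T_x$ with $T_{x'}$ by the rotation in the plane of $x$ and $x'$.

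Now let $A$ be Gaussian symmetric, and fix $L$ and $x$. In an orthonormal basis of $L$ that starts with $x$, the quantities $h,r,K,Q$ depend on the entries of $A$ with exactly $p$, $p-1$, $p-2$ and $p-3$ indices equal to $1$, respectively. Hence they are independent. Moreover,
\begin{equation}\label{laws}
h\sim N\big(0,\tfrac1k\big),\qquad r\sim N\big(0,\tfrac1{pk}I_{k-1}\big),
\end{equation}
and $K$ is a matrix from the Gaussian Orthogonal Ensemble with off-diagonal variance $\frac{p-1}{pk}$. By Wigner's theorem its expected spectral distribution tends to $\mu$.

\subsection{Regular subspaces}
\begin{dfn}
Given a constant $C_0$ and a sequence $\zeta_k$, we call a subspace $L$ of dimension $k$ \emph{regular} if $\Vert A_L\Vert\leq C_0$ and
\begin{equation}\label{reg}
\Big|\frac1k\tr\phi(K(x))-\int\phi\d\mu\Big|\leq\zeta_k,\qquad\Big|\frac1k\tr\big(\phi(K(x))\,Q[w]\big)\Big|\leq\zeta_k
\end{equation}
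for all $x\in S(L)$, all unit vectors $w\in T_x$, and all $1$-Lipschitz functions $\phi:\R\to[-1,1]$.
\end{dfn}

\begin{lemma}\label{lemreg}
There are $C_0\geq E_0$ and $\zeta_k\to0$, depending only on $p$, such that any fixed subspace of dimension $k$ is regular with probability at least $1-2e^{-k}$.
\end{lemma}
\begin{proof}
Take a $\frac1{2p}$-net of $S(L)$ with at most $(1+4p)^k$ points. Then $\Vert A_L\Vert$ is at most twice the maximum of $|A_L|$ over $p$-tuples from the net. Each of these values is a centered Gaussian of variance at most $1/k$. Hence $\Vert A_L\Vert\leq C_0$ with probability at least $1-e^{-k}$, if $C_0$ is large.

Fix $\zeta>0$. It suffices to show that, for large $k$, the probability that $\Vert A_L\Vert\leq C_0$ and \eqref{reg} fails with $\zeta$ in place of $\zeta_k$ is at most $e^{-k}$. When $\Vert A_L\Vert\leq C_0$, the operators $K$ and $Q[w]$ are bounded. By the Arzel\`a--Ascoli theorem it is then enough to obtain the bound $\zeta/2$ for a finite set of functions $\phi$ that does not depend on $k$. Since $\Vert\phi(K)-\phi(K')\Vert_F\leq\Vert K-K'\Vert_F$, both normalized traces are $O(1)$-Lipschitz in $(x,w)$. So it is enough to obtain the bound $\zeta/4$ on a net of $(C/\zeta)^{2k}$ pairs $(x,w)$.

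Fix $\phi$, $x$ and $w$. The first normalized trace is an $O(1/k)$-Lipschitz function of $A$ in the Frobenius norm, and its mean tends to $\int\phi\d\mu$. Conditionally on $K$, the second one is a centered Gaussian of variance $O(k^{-3}\Vert\phi(K)\Vert_F^2)=O(k^{-2})$. By Gaussian concentration, each bound fails with probability at most $2e^{-c\zeta^2k^2}$. A union bound completes the proof.
\end{proof}

From now on $C_0$ and $\zeta_k$ are fixed.

\section{Proof of Theorem \ref{main}}\label{sec:main}
Fix $\eps>0$. We will obtain the exponent $\gamma(u)+4\eps$, which is enough.

\subsection{Stages}
Let $\theta>0$ be a small constant.
\begin{dfn}
A \emph{stage} is a triple $(L,\rho,t)$, where $L$ is a subspace of dimension $k$ with a chosen orthonormal basis, $0<\rho\leq\theta^{10}$ and $0\leq t\leq E_0$. A point $x\in S(L)$ is called
\begin{itemize}
\item a \emph{target}, if $\Vert r_L(x)\Vert\leq\theta^{10}\rho$ and $h_L(x)\geq t-\theta/2$;
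\item \emph{admissible}, if $\Vert r_L(x)\Vert\leq\theta^{4}\rho$ and $h_L(x)\geq t-\theta$.
\end{itemize}
The \emph{cells} of the stage are the cubes of a uniformly shifted cubic grid in $L$ with side length $\rho/\sqrt k$. They have diameter $\rho$.
\end{dfn}

In the next two lemmata $\theta$ is small in terms of $p$ and $\eps$, and $k$ is large in terms of $p$, $\eps$ and $\theta$. It is important that neither condition involves $\rho$ or $t$. The first lemma says that searching near a point is cheap.

\begin{lemma}\label{search}
Let $(L,\rho,t)$ be a stage with $L$ regular. Given $A_L$ and $y\in S(L)$, one can compute with $e^{\eps k}$ operations a set $Z(y)\subset S(L)$ with the following property: for every target $x$ with $\Vert x-y\Vert\leq5\rho$ there is an admissible $z\in Z(y)$ with $\Vert z-x\Vert\leq\rho$.
\end{lemma}

The second lemma says that the admissible points occupy about as many cells as there are eigenvectors.

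\begin{lemma}\label{count}
Fix a stage $(L,\rho,t)$, and let $N$ be the number of its cells that contain an admissible point. Then $\E\,[N\,\one_{\{L\text{ regular}\}}]\leq e^{(\Theta(t)+\eps)k}$.
\end{lemma}

The third lemma tells us when to stop. It concerns $L=\R^n$.

\begin{lemma}\label{cond}
There is a constant $B\geq\log p$ such that, for $\tau:=e^{-Bn}$, the following holds with high probability. Every unit vector $z$ with $\Vert r(z)\Vert\leq\tau^5$ is an approximate eigenvector. Its associated eigenvector $x$ satisfies $\Vert x-z\Vert\leq\tau^3$, no other eigenvector lies within distance $\tau^{3/2}$ of $x$, and $M(x)$ and $M(z)$ are invertible with the same signature.
\end{lemma}

\subsection{The algorithm}
Fix $\theta$ as in Lemmata \ref{search} and \ref{count}, and put $\rho_0:=\theta^{10}$. Then choose $\delta>0$ so small that, for $k_0:=\lceil\delta n\rceil$ and large $n$, a $\theta^5\rho_0$-net of the unit sphere in $\R^{k_0}$ can be listed with $e^{\eps n}$ operations. Let $J=O(n)$ be the smallest positive integer with $2^{-J}\rho_0\leq\tau^5$.

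One \emph{run} of the algorithm draws a uniformly random orthonormal basis of $\R^n$, lets $L_k$ be the span of its first $k$ vectors, and passes through the stages
\[(L_k,\rho_0,U(k/n))\quad\text{for } k=k_0,\ldots,n,\qquad\text{and then}\qquad(\R^n,2^{-j}\rho_0,u)\quad\text{for } j=1,\ldots,J.\]
At each stage it computes a list in three steps.
\begin{enumerate}
\item Form a set of candidates. At the first stage this is a $\theta^5\rho_0$-net of $S(L_{k_0})$. At every later stage it is the union of the sets $Z(y)$, where $y$ ranges over the previous list.
\item Discard the candidates that are not admissible.
\item Sort the remaining candidates by their cells, and keep one from each occupied cell.
\end{enumerate}
The algorithm performs $n^2$ independent runs and joins their last lists. Finally, it draws a uniformly shifted grid of side length $\tau^2$ in $\R^n$ and returns one point from each occupied cube. If at any moment it has used $e^{(\gamma(u)+4\eps)n}$ operations, it stops and returns the empty list.

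The cube that contains a point is found by bisection with polynomially many operations. The numbers $U(k/n)$ are needed only up to a small constant error, so bisection supplies them as well.

\subsection{The cost}
By Lemma~\ref{lemreg}, with high probability all subspaces in all runs are regular. The flags are independent of $A$, so Lemma~\ref{count} applies to each stage. By Lemma~\ref{lemU}, every stage satisfies $k\,\Theta(t)\leq n\gamma(u)$. There are $O(n^3)$ stages in total. Markov's inequality shows that, with high probability, no list has more than $e^{(\gamma(u)+2\eps)n}$ entries.

By Lemma~\ref{search}, each entry causes at most $e^{\eps n}$ operations and candidates at the next stage. Testing and sorting the candidates costs an additional factor that is polynomial in $n$. Hence, with high probability, the limit on the number of operations is not reached.

\subsection{Correctness}
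Let $x$ be an eigenvector with eigenvalue at least $u\sqrt n$. Consider a run whose subspaces are regular and whose flag admits points $x_k$ as in Theorem~\ref{flag}, with $\xi:=\theta^{20}$. Then $x_k$ is a target of the stage with subspace $L_k$ and radius $\rho_0$, and $x$ is a target of each of the last $J$ stages. We claim that the list of each stage contains a point within distance $2\rho$ of this target.

At the first stage there is a candidate within distance $\theta^5\rho_0$ of $x_{k_0}$. It is admissible, because $h$ and $r$ are $O(1)$-Lipschitz and $\theta$ is small. At a later stage, by induction, the previous list has an entry $y$ whose distance from the new target is at most $2\rho+\xi$ (if the subspace has grown) or $4\rho$ (if the radius has been halved). Both numbers are at most $5\rho$, so Lemma~\ref{search} applies. In all cases there is an admissible candidate within distance $\rho$ of the target. Step 3 keeps a point from its cell, which proves the claim.

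Almost surely $A$ has at most $2D(n,p)\leq2(p-1)^n$ eigenvectors. If $A$ has the property in Theorem~\ref{flag}, then the probability that none of the $n^2$ flags works for a given $x$ is at most $2^{-n^2}$. So, with high probability, every eigenvector with eigenvalue at least $u\sqrt n$ lies within distance $2\tau^5$ of a point of the joined list. All points of this list have residual at most $\tau^5$. By Lemma~\ref{cond} they are approximate eigenvectors, and each of the wanted eigenvectors is associated to one of them.

It remains to examine the last grid. Two points with different associated eigenvectors have distance at least $\tau^{3/2}-2\tau^3>\sqrt n\,\tau^2$, so they lie in different cubes. The probability that a wall of the grid meets the ball of radius $\tau^3$ around some eigenvector is at most $2(p-1)^n\cdot2n\tau$, which tends to $0$ because $\tau\leq p^{-n}$. If this does not happen, then points with the same associated eigenvector lie in the same cube. Thus exactly one of them is returned. This proves Theorem~\ref{main}.\qed

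\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\eps'>0$ be small. If $\R^n$ is regular and $n$ is large, then by \eqref{reg} every $K(x)$ has an eigenvalue greater than $E_\infty-\eps'$. At a local maximum $M(x)$ is positive semidefinite, so $h(x)\geq E_\infty-\eps'$. We apply Theorem~\ref{main} with $u=E_\infty-\eps'$ and keep the entries $z$ for which $M(z)$ is positive definite. By Lemma~\ref{cond} these correspond exactly to the local maxima. As $\Theta$ is continuous, this gives the running time, and also the upper bound for the number of local maxima.

For the lower bound take $u=E_\infty+\eps'$. By \cite[Corollary 2]{subag}, with high probability there are $e^{\Theta(u)n+o(n)}$ eigenvectors with $\lambda\geq u\sqrt n$. By \cite[Theorems 2.1 and 2.5]{ABC}, the expected number of those which are not local maxima is smaller by an exponential factor. Now use Markov's inequality and let $\eps'\to0$.
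\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
With high probability $\Vert A\Vert\geq(E_0-\eps')\sqrt n$. We apply Theorem~\ref{main} with $u=E_0-\eps'$ to $A$ and to $-A$, and use the continuity of $\gamma$. For the last claim we perform $O(\log b+\log n)$ Newton steps on each entry and select the result with the largest value of $|Ax^p|$.
\end{proof}

\section{Proofs of the lemmata}\label{sec:lemmata}
\subsection{Proof of Lemma \ref{search}}
Write $M=M(y)$ and $r=r(y)$. With polynomially many operations, Jacobi's method produces a symmetric operator $\widetilde M$ on $T_y$, together with its eigenvalues and an orthonormal eigenbasis, such that $\Vert M-\widetilde M\Vert\leq\theta^{10}$. Let $W$ be the span of the eigenvectors of $\widetilde M$ with eigenvalue in $[-\theta^5,\theta^5]$, and let $P$ be the projection onto its orthogonal complement in $T_y$. By Weyl's inequality, $\dim W$ is at most the number of eigenvalues of $M$ in $[-2\theta^5,2\theta^5]$. Since $\mu$ has a bounded density, \eqref{reg} implies $\dim W=O(\theta^5k)$ for large $k$.

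Let $v_0$ be the solution of $\widetilde Mv_0=Pr$ that is orthogonal to $W$. Let $\mathcal N$ be a $\theta^5\rho$-net of the ball of radius $6\rho$ in $W$, taken from a cubic grid. It has at most $(C\theta^{-5})^{\dim W}$ points, which is less than $e^{\eps k/2}$ when $\theta$ is small. We put
\[Z(y):=\{y_{v_0+w}\mid w\in\mathcal N\}.\]

Let $x$ be a target with $\Vert x-y\Vert\leq5\rho$. Then $x=y_v$ with $\Vert v\Vert\leq6\rho$. Projecting \eqref{T3} onto $T_y$ and using $\rho\leq\theta^{10}$ we get
\[\Vert r-\widetilde Mv\Vert\leq\Vert r(x)\Vert+O(\rho^2)+6\theta^{10}\rho=O(\theta^{10}\rho).\]
Therefore $\Vert Pv-v_0\Vert=O(\theta^5\rho)$, and $v-Pv$ is within distance $\theta^5\rho$ of a point of $\mathcal N$. The map $v\mapsto y_v$ is $1$-Lipschitz, so some $z\in Z(y)$ satisfies $\Vert z-x\Vert=O(\theta^5\rho)$. For small $\theta$ this distance is at most $\rho$, and $z$ is admissible because $h$ and $r$ are $O(1)$-Lipschitz.\qed

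\subsection{Proof of Lemma \ref{count}}
Let $m$ be the largest size of a set of admissible points with pairwise distances greater than $2\theta\rho$, and let $x_1,\ldots,x_m$ be such a set. The balls of radius $2\theta\rho$ around the $x_i$ cover all admissible points.

We first average over the shift of the grid. If we rescale the cells to unit cubes, the balls have radius $2\theta\sqrt k$. The expected number of cells that meet one ball is the volume of the $2\theta\sqrt k$-neighborhood of $[0,1]^k$. This volume is at most
\begin{equation}\label{cells}
\int_{\R^k}\exp\Big(\frac{4\theta^2k-\operatorname{dist}(y,[0,1]^k)^2}{\theta}\Big)\d y=e^{4\theta k}\big(1+\sqrt{\pi\theta}\,\big)^k\leq e^{\eps k/4}.
\end{equation}

Next we bound $m$, assuming that $L$ is regular. Put $\eta:=\theta^3\rho$, and let $\omega$ be the volume of the unit ball in $\R^{k-1}$. Consider the ellipsoids
\[\mathcal E_i:=\{v\in T_{x_i}\mid\Vert M(x_i)v\Vert^2+\theta^4\Vert v\Vert^2\leq\eta^2\},\]
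and let $Y_i\subset S(L)$ be the image of $\mathcal E_i$ under $v\mapsto(x_i)_v$. On $\mathcal E_i$ we have $\Vert v\Vert\leq\theta\rho$. Hence the $Y_i$ are disjoint, and the Jacobian $(1+\Vert v\Vert^2)^{-k/2}$ of the map is at least $e^{-\theta k}$. By \eqref{T2} and \eqref{T3}, every $y\in Y_i$ satisfies $|h(y)-h(x_i)|\leq\theta$ and
\[\Vert r(y)\Vert\leq\theta^4\rho+\eta+O(\theta^2\rho^2)\leq(1+2\theta)\eta.\]

We have $\vol(\mathcal E_i)=\omega\eta^{k-1}\det(M(x_i)^2+\theta^4I)^{-1/2}$, and \eqref{reg} gives
\[\frac1{2k}\log\det(M(x_i)^2+\theta^4I)=\frac12\int\log\big((h(x_i)-s)^2+\theta^4\big)\d\mu(s)+o(1).\]
By Dini's theorem, the first term on the right converges to $\Omega(h(x_i))$ as $\theta\to0$, uniformly for $|h(x_i)|\leq C_0$. So, for small $\theta$ and large $k$, the left side is at most $\Omega(h(y))+\eps/4$ for all $y\in Y_i$. Integrating over $Y_i$ and summing over $i$ we obtain
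\[m\,e^{-\theta k}\,\omega\eta^{k-1}\leq\int_{S(L)}\one_{\{\Vert r(y)\Vert\leq(1+2\theta)\eta\}}\,\one_{\{t-2\theta\leq h(y)\leq C_0\}}\;e^{k(\Omega(h(y))+\eps/4)}\d y.\]
By \eqref{laws} and the independence of $h$ and $r$, the expectation of the right side is at most
\[\vol(S^{k-1})\;\omega\big((1+2\theta)\eta\big)^{k-1}\Big(\frac{pk}{2\pi}\Big)^{\frac{k-1}2}\sqrt{\frac k{2\pi}}\int_{t-2\theta}^{C_0}e^{k(\Omega(s)-s^2/2+\eps/4)}\d s.\]
The factor $\omega\eta^{k-1}$ cancels, and with it all dependence on $\rho$. Since $\vol(S^{k-1})(k/2\pi)^{k/2}=e^{k/2+o(k)}$, the definition \eqref{Theta} yields
\[\frac1k\log\E\,[m\,\one_{\{L\text{ regular}\}}]\leq\max_{s\geq t-2\theta}\Theta(s)+\frac\eps4+3\theta+o(1)\leq\Theta(t)+\frac\eps2.\]
Together with \eqref{cells} this proves the lemma.\qed

\subsection{Proof of Lemma \ref{cond}}
We may assume that $\Vert A_{\R^n}\Vert\leq C_0$. Call a unit vector $x$ \emph{$s$-singular} if $\Vert r(x)\Vert\leq s$ and $M(x)$ has an eigenvalue in $[-s,s]$. Let $\omega$ be the volume of the unit ball in $\R^{n-1}$. If there is a $\tau$-singular point $x$, then all points $x_v$ with $\Vert v\Vert\leq\tau$ are $C\tau$-singular, and they form a set of volume at least $\frac12\omega\tau^{n-1}$.

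On the other hand, fix a unit vector $y$. Given $r(y)$ and $K(y)$, the level $h(y)$ lies within distance $C\tau$ of an eigenvalue of $K(y)$ with probability $O(n^{3/2}\tau)$. By \eqref{laws}, the expected volume of the set of $C\tau$-singular points is therefore at most
\[\vol(S^{n-1})\;\omega(C\tau)^{n-1}\Big(\frac{pn}{2\pi}\Big)^{\frac{n-1}2}\,O(n^{3/2}\tau)\leq C_1^n\,\omega\tau^n,\]
with a constant $C_1$. If $B>\log C_1$, then by Markov's inequality there is, with high probability, no $\tau$-singular point.

Now let $\Vert r(z)\Vert\leq\tau^5$. Then $\Vert M(z)^{-1}\Vert\leq1/\tau$. The map $R:=n^{-1/2}R_z$ has the same Newton iterates as $R_z$. It satisfies $R(0)=r(z)$ and, by \eqref{T3}, $DR(0)=-M(z)$. Its second derivative is $O(1)$ on the unit ball. By the Newton--Kantorovich theorem, $R$ has exactly one zero $v_*$ with $\Vert v_*\Vert\leq c\tau$. This zero satisfies $\Vert v_*\Vert\leq2\tau^4$, and the iterates satisfy $\Vert v_{i+1}-v_*\Vert\leq C\tau^{-1}\Vert v_i-v_*\Vert^2$. The eigenvalues of $M(z)$ and $M(z_{v_*})$ differ by $O(\tau^4)$. All claims follow for large $n$.\qed

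\section{Proof of Theorem \ref{flag}}\label{sec:flag}
When $L$ is cut with a random hyperplane $g^\perp$, we have to move $x$ into that hyperplane. The orthogonal projection would increase the squared residual by about $1/k$ times a constant, which is too much. Instead we move in the direction $\phi(K)g$, for a function $\phi$ that depends on the level of $x$. Above $E_\infty$ it is a regularized resolvent, which imitates how a local maximum would respond. Below $E_\infty$ it selects directions in which the Hessian is slightly positive. These change the residual very little, and they prevent the level from falling.

Let $0<\sigma<\frac12$ be a constant, to be chosen at the end. In this section $O_\sigma(\cdot)$ may depend on $\sigma$, while $C$ does not. The symbol $o(1)$ refers to $k\to\infty$ with $\sigma$ fixed, and is uniform in $A$, $L$ and $x$.

\subsection{The choice of the direction}
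\begin{lemma}\label{phi}
For every $h\in[-1,C_0]$ there are a number $\kappa\in[0,C]$ and a function $\phi:\R\to[0,\infty)$, whose supremum and Lipschitz constant are $O_\sigma(1)$, such that
\[\int\phi\d\mu=1,\qquad\int\big((h-s)\phi(s)-\kappa\big)^2\d\mu(s)\leq C\sqrt\sigma,\]
and such that $\beta:=p\int(h-s)\phi(s)^2\d\mu(s)-h$ satisfies
\[\beta\leq\begin{cases}-h,&\text{if } h\leq E_\infty-\sigma,\\ f(h+2\sigma)+2\sigma,&\text{if } h>E_\infty-\sigma.\end{cases}\]
\end{lemma}
\begin{proof}
Let $h\leq E_\infty-\sigma$. Let $\psi$ be the tent function of height $1$ with support $[h,h+\sigma]$. On the middle half of this interval the density of $\mu$ is at least $c\sqrt\sigma$, so $\int\psi\d\mu\geq c\sigma^{3/2}$. Put $\phi:=\psi/\int\psi\d\mu$ and $\kappa:=0$. The second integral in the statement is at most $\sigma^2\sup\phi\leq C\sqrt\sigma$. Since $h-s\leq0$ on the support of $\phi$, we have $\beta\leq-h$.

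Let $h>E_\infty-\sigma$. Put $z:=h+2\sigma$, $\kappa:=1/G(z)$ and $\phi(s):=\kappa/(z-\min\{s,E_\infty\})$. Then $\int\phi\d\mu=1$ and $\sup\phi\leq C/\sigma$. On the support of $\mu$ we have $(h-s)\phi(s)=\kappa-2\sigma\phi(s)$. Hence the second integral equals $4\sigma^2\int\phi^2\d\mu\leq C\sigma$. Moreover, $\beta\leq p\kappa-h=f(z)+2\sigma$.
\end{proof}

\subsection{Removing one dimension}
\begin{lemma}\label{step}
Fix $A$ and a regular subspace $L$ of large dimension $k$. Let $x\in S(L)$ have residual $r$ and level $h$, where $\Vert r\Vert\leq1$ and $h\geq-1$, and let $\beta$ be as in Lemma~\ref{phi}. Let $g$ be a standard Gaussian vector in $L$, and put $L':=L\cap g^\perp$. There are an event $\cG$ of probability at least $1-k^{-2}$ and, on $\cG$, a point $x'\in S(L')$ with $\Vert x'-x\Vert=o(1)$, such that $r':=r_{L'}(x')$ and $h':=h_{L'}(x')$ satisfy
\begin{align}
\E\,[\one_\cG\Vert r'\Vert^2]&\leq\Big(1+\frac2k\Big)\Vert r\Vert^2+\frac{C\sqrt\sigma+o(1)}k,\label{S1}\\
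\E\,[\one_\cG(h-h')]&=\frac{\beta+o(1)}{2k},\qquad\E\,[\one_\cG(h-h')^2]=\frac{o(1)}k.\label{S2}
\end{align}
\end{lemma}
\begin{proof}
Take $\phi$ and $\kappa$ from Lemma~\ref{phi}, and put $\Phi:=\phi(K(x))$. By \eqref{reg} we have $\tr\Phi=k(1+o(1))$. Write $g=ax+b$, where $a\sim N(0,1)$ and $b$ is an independent standard Gaussian vector in $T_x$. Put $Z:=\langle b,\Phi b\rangle$ and
\[\cG:=\big\{|a|\leq k^{1/10},\ \Vert b\Vert^2\leq2k,\ |Z-\tr\Phi|\leq k^{2/3}\big\}.\]
By Bernstein's inequality, $\cG$ has probability at least $1-k^{-2}$ for large $k$. On $\cG$ we define
\[v:=-\frac aZ\,\Phi b,\qquad x':=x_v.\]
Then $\langle x+v,g\rangle=a-a=0$, so $x'\in S(L')$. Furthermore $\Vert v\Vert=O_\sigma(|a|k^{-1/2})=o(1)$.

We record three facts about expectations. First, $\cG$ is invariant under $a\mapsto-a$, so terms that are odd in $a$ have mean zero on $\cG$. Second, $\E\,[\one_\cG\Vert v\Vert^j]=O_\sigma(k^{-j/2})$ for $j\leq6$, and $\E\,[\one_\cG\langle r,v\rangle^2]=O_\sigma(k^{-2})$. Third, $Z=k(1+o(1))$ on $\cG$. Hence every symmetric operator $S$ on $T_x$ with $\Vert S\Vert=O_\sigma(1)$ satisfies
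\begin{equation}\label{quad}
\E\Big[\one_\cG\,\frac{a^2}{Z^2}\langle b,Sb\rangle\Big]=\frac1k\Big(\frac{\tr S}k+o(1)\Big).
\end{equation}

\emph{The residual.} Up to a factor that is at most $\sqrt{k/(k-1)}$, the vector $r'$ is the projection of $A_L(x+v)^{p-1}$ onto the orthogonal complement of $x+v$ and $g$ in $L$. We may subtract multiples of $x+v$ and of $g$ before projecting. Thus
\[\Vert r'\Vert^2\leq\frac k{k-1}\Vert X\Vert^2,\quad\text{where } X:=A_L(x+v)^{p-1}-h\cdot(x+v)-\frac{a\kappa}Z\,g.\]
Put $w:=\frac aZ(M\Phi-\kappa I)b\in T_x$, so that $\Vert w\Vert=O_\sigma(|a|k^{-1/2})$. By \eqref{T1},
\[X=r+w+Q[v]v+\big((p-1)\langle r,v\rangle+O_\sigma(a^2/k)\big)x+O(\Vert v\Vert^3).\]
The first three terms are orthogonal to $x$, and $\langle r,Q[v]v\rangle=\langle v,Q[r]v\rangle$ by the symmetry of $A$. Therefore, on $\cG$,
\[\Vert X\Vert^2=\Vert r\Vert^2+2\langle r,w\rangle+\Vert w\Vert^2+2\langle v,Q[r]v\rangle+O_\sigma\big(\langle r,v\rangle^2+|a|^3k^{-3/2}\big).\]
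The term $\langle r,w\rangle$ is odd in $a$, and the error term has mean $o(1/k)$. By \eqref{quad}, the first inequality in \eqref{reg} and Lemma~\ref{phi},
\[k\,\E\,[\one_\cG\Vert w\Vert^2]=\int\big((h-s)\phi(s)-\kappa\big)^2\d\mu(s)+o(1)\leq C\sqrt\sigma+o(1).\]
By \eqref{quad} and the second inequality in \eqref{reg},
\[k\,\E\,[\one_\cG\langle v,Q[r]v\rangle]=\frac1k\tr(\Phi^2Q[r])+o(1)=o(1).\]
This proves \eqref{S1}.

\emph{The level.} We have $h'=\sqrt{k/(k-1)}\;h_L(x_v)$. So \eqref{T2} gives
\[h-h'=-\frac h{2k}-p\langle r,v\rangle+\frac p2\langle v,Mv\rangle+O\big(\Vert v\Vert^3+\Vert v\Vert/k+k^{-2}\big).\]
The term $\langle r,v\rangle$ is odd in $a$. By \eqref{quad} and \eqref{reg},
\[k\,\E\,[\one_\cG\langle v,Mv\rangle]=\int(h-s)\phi(s)^2\d\mu(s)+o(1).\]
This is the first claim in \eqref{S2}. The second holds because the square of each term in the expansion has mean $O_\sigma(k^{-2})$ on $\cG$.
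\end{proof}

\subsection{Removing all but $\lceil\delta n\rceil$ dimensions}
Put $k_0:=\lceil\delta n\rceil$ and $u_k:=U(k/n)$. By Lemma~\ref{lemreg} and Fubini's theorem, the probability over $A$ and the flag that one of $L_{k_0},\ldots,L_n$ is not regular is at most $2ne^{-\delta n}$. By Markov's inequality, with high probability $A$ is such that this happens with probability at most $\frac14$ over the flag. We fix such an $A$ and an eigenvector $x$ with eigenvalue at least $u\sqrt n$. From now on only the flag is random.

We generate the flag from the top by $L_{k-1}:=L_k\cap g_k^\perp$, where $g_k$ is standard Gaussian in $L_k$. We start with $x_n:=x$. When $x_k$ has been constructed, we write $r_k,h_k$ for its residual and level in $L_k$, and put
\[d_k:=u_k-h_k,\qquad V_k:=\Vert r_k\Vert^2+(d_k)_+^2,\]
where $t_+:=\max\{t,0\}$. Note that $V_n=0$. We stop if $k=k_0$, if $L_k$ is not regular, or if $V_k\geq\xi^2$. Otherwise $\Vert r_k\Vert\leq1$ and $h_k\geq-1$, and we obtain $x_{k-1}$ from Lemma~\ref{step}. If its event $\cG$ does not occur, we stop as well. For large $n$, consecutive points have distance at most $\xi$. So it suffices to show that, with probability at least $\frac12$, we reach $k=k_0$ with $V_{k_0}<\xi^2$.

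Consider one step, and let $\E_k$ be the expectation over $g_k$. For all real $d,\Delta$ we have $(d+\Delta)_+^2\leq d_+^2+2d_+\Delta+\Delta^2$. We apply this with $d=d_k$ and $\Delta=(h_k-h_{k-1})-(u_k-u_{k-1})$. By Lemma~\ref{lemU} we have $0\leq u_k-u_{k-1}=O(1/k)$. So \eqref{S2} gives
\[\E_k\,[\one_\cG(d_{k-1})_+^2]\leq(d_k)_+^2+\frac{(d_k)_+\big(\beta-2k(u_k-u_{k-1})\big)+o(1)}k.\]
We claim that
\begin{equation}\label{drift}
(d_k)_+\big(\beta-2k(u_k-u_{k-1})\big)\leq(d_k)_+^2+C\sqrt\sigma+o(1).
\end{equation}
We may assume $0<d_k\leq1$, and we distinguish three cases, using Lemma~\ref{phi} in each.
\begin{enumerate}
\item If $h_k\leq E_\infty-\sigma$, then $\beta\leq-h_k\leq d_k$, because $u_k\geq0$.
\item If $h_k>E_\infty-\sigma$ and $u_k\leq E_\infty+\sigma$, then $d_k\leq2\sigma$ and $\beta\leq C$.
\item If $h_k>E_\infty-\sigma$ and $u_k>E_\infty+\sigma$, then $2k(u_k-u_{k-1})=f(u_k)+o(1)$ by Lemma~\ref{lemU}. Since $h_k<u_k$, we also have $\beta\leq f(u_k+2\sigma)+2\sigma\leq f(u_k)+C\sqrt\sigma$.
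\end{enumerate}
In all cases \eqref{drift} follows. Adding \eqref{S1}, we find a constant $C_2$, independent of $\sigma$, such that for $\eta:=C_2\sqrt\sigma$ and large $n$
\[\E_k\,[\one_\cG(V_{k-1}+\eta)]\leq\Big(1+\frac2k\Big)(V_k+\eta).\]

Put $W_k:=(V_k+\eta)\prod_{j=k+1}^n(1+2/j)^{-1}$. We set $W$ to zero when an event $\cG$ fails, and keep it constant after stopping. As $k$ decreases, $W_k$ is a nonnegative supermartingale with $W_n=\eta$. Since $\prod_{j=k+1}^n(1+2/j)\leq(n/k)^2\leq\delta^{-2}$, the maximal inequality shows that we meet a value $V_k\geq\xi^2$ with probability at most $\eta/(\delta\xi)^2$. We now choose $\sigma$ so small that this is at most $\frac18$.

The probability that some event $\cG$ fails is at most $\sum_{k\geq k_0}k^{-2}$, which is less than $\frac18$ for large $n$. The probability of meeting a subspace that is not regular is at most $\frac14$. Hence the construction succeeds with probability at least $\frac12$. How large $n$ has to be does not depend on $A$ or $x$, and Theorem~\ref{flag} is proved.\qed

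\end{document}
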